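\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\uC}{{\underline{\mathcal{C}}}}
\newcommand{\uK}{{\underline{\mathcal{K}}}}
\newcommand{\Cor}{{\mathcal{C}_{\mathrm{or}}}}
\newcommand{\uCor}{{\underline{\mathcal{C}}_{\mathrm{or}}}}
\newcommand{\Cob}{\mathrm{Cob}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sgn}{sgn}
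\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[An index four cobordism category]{Maslov index, homology orientations and an index four cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a cobordism $M$ of dimension $4k-1$, with lagrangians on its ends and an orientation $o$ of its real homology, we attach an explicit residue $n(M,o)$ modulo $4$. It defines an index four subcategory of the extended cobordism category with homology orientations. On mapping cylinders of surfaces we recover the index four subgroup of Gilmer and Masbaum. The index four is best possible, and homology orientations are exactly the structure needed to pass from index two to index four. In dimension three our subcategory is a universal central extension, both for arbitrary and for connected cobordisms. We also prove a conjecture of Gilmer on the real symplectic group.
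\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The TQFTs of quantum topology usually respect gluing only up to scalars. Walker \cite{W} and Turaev \cite{T3} removed this ambiguity by passing to an extended cobordism category $\cC$. Its surfaces carry lagrangians, its $3$-manifolds carry integer weights, and the weights add under gluing up to a Maslov index. The weighted mapping cylinders of a surface $\Si$ with lagrangian $\la$ form a central extension $\widetilde\Gamma(\Si)$ of the mapping class group. In genus at least four, its cohomology class is four times a generator. Gilmer and Masbaum \cite[Theorem 6.6]{GM} carried out the division by four explicitly. Using a bilinear form $\star_f$ due to Turaev \cite{T1}, they defined an integer $n_\la(f)$ for each mapping class $f$. They proved that the cylinders of weight $n_\la(f)\pmod 4$ form a subgroup $\widetilde\Gamma(\Si)^{++}$, which is a universal central extension in genus at least four.

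For the whole category, Gilmer \cite{G1} had found a subcategory of index two, and \cite[Remark 7.5]{GM} asks for one of index four. As a step towards this, Wang \cite{Wa} extended $n_\la$ to an invariant modulo four of connected cobordisms with oriented lagrangians. Schommer-Pries \cite{SP} then showed that $\cC$ has no symmetric monoidal subcategory of the required kind. Recently Lim \cite{L} removed the monoidal hypothesis from this negative result, and extended the index two construction to manifolds with corners.

The main aim of this paper is to show that the theorem of Gilmer and Masbaum nevertheless extends to all cobordisms, once one keeps track of a single sign. This sign is a homology orientation in the sense of Turaev \cite{T2}, that is, an orientation $o$ of the vector space $H_*(M;\BR)$. Mapping cylinders have a preferred homology orientation, so the sign does not appear in \cite{GM}. A hint that it matters comes from Kerler \cite{K}, who related the sign ambiguity of the Frohman--Nicas TQFT to the framing anomaly. We work throughout in dimension $4k-1$; the case of surfaces is $k=1$.

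Here is an outline of the results. In Section~\ref{sec2} we express $n_\la(f)$ through a function of Lion and Vergne \cite{LV}, for every real symplectic map $f$ (Theorem~\ref{conj}). Gilmer \cite{G2} proved this identity for $\Sp(2g,\BZ)$ and for $\Sp(2,\BR)$, and conjectured it in general. In Section~\ref{sec3} we introduce the category $\Cor$ of extended cobordisms with homology orientations. In Section~\ref{sec4} we give a closed formula for a residue $n(M,o)$ and state our main result, Theorem~\ref{main}: \emph{the cobordisms of weight $n(M,o)\pmod 4$ form an index four subcategory $\cC^{++}$ of $\Cor$.} Its intersection with $\widetilde\Gamma(\Si)$ is $\widetilde\Gamma(\Si)^{++}$. The proof, given in Section~\ref{sec6}, uses only linear algebra, Poincar\'e duality and Stokes' theorem. In particular it gives a new proof of \cite[Theorem 6.6]{GM}.

Section~\ref{sec5} shows that this result is sharp. No index larger than four occurs. For an arbitrary extra structure on cobordisms, refining the index two subcategory $\cC^+$ to one of index four is the same thing as choosing homology orientations compatibly with gluing (Theorem~\ref{nec}). We also find the largest homologically defined category of connected $3$-dimensional cobordisms on which no extra structure is needed (Corollary~\ref{range}).

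In Section~\ref{sec7} we extend the universal property. In dimension three, $\cC^{++}$ is a universal central extension of the category of homology oriented cobordisms, and $\cC^+$ is a universal central extension of the ordinary cobordism category. Both statements remain true for connected cobordisms between connected surfaces (Theorem~\ref{univ}). For arbitrary cobordisms we rely on \cite{GMTW}, as Schommer-Pries did for symmetric monoidal extensions. The connected case has a separate proof by Heegaard splittings. A version for all $k$ is Theorem~\ref{pi2}. Section~\ref{sec8} draws the consequences for TQFT. We do not treat manifolds with corners.

\section{Maslov index and oriented lagrangians}\label{sec2}

All vector spaces are real. An orientation of the zero space is a sign, and direct sums are oriented by concatenating bases. If $V$ has a symplectic form $x\cdot y$, then $\overline V$ denotes $V$ with the opposite form. The \emph{symplectic orientation} of $V$ is that of a symplectic basis $(x_1,y_1,\dots,x_g,y_g)$, where $x_i\cdot y_i=1$.

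As in \cite{GM}, the Maslov index $\mu(L_1,L_2,L_3)$ of three lagrangians is the signature of the symmetric form
\begin{equation}\label{maslov}
(a_1+a_2)\odot(b_1+b_2)=a_2\cdot b_1 \qquad (a_i,b_i\in L_i)
\end{equation}
on $(L_1+L_2)\cap L_3$. It is alternating, it is additive under orthogonal sums, and it satisfies the cocycle identity
\[
\mu(L_1,L_2,L_3)=\mu(L_1,L_2,L_4)+\mu(L_2,L_3,L_4)+\mu(L_3,L_1,L_4);
\]
see \cite{LV} or \cite[Chapter IV]{T3}.

\begin{de}[Lion--Vergne]\rm
Let $L,P$ be oriented lagrangians of dimension $g$, and let $t=\dim(L\cap P)$. Choose bases $(l_i)$ of $L$ and $(p_i)$ of $P$ with $l_i=p_i$ for $i\le t$. Let $\varepsilon=\pm1$ be the sign of $\det(l_i\cdot p_j)_{i,j>t}$, multiplied by the signs of the two bases with respect to the given orientations. Put
\[
m(L,P)=g-t+1-\varepsilon\ \in\BZ/4 .
\]
\end{de}

The function of \cite[\S1.7]{LV} is $s(L,P)=i^{m(L,P)}$. Clearly $m$ is invariant under isometries and additive under orthogonal sums. It changes by $2$ when one orientation is reversed. Exchanging $L$ and $P$ multiplies $\varepsilon$ by $(-1)^{g-t}$, so $m(P,L)=-m(L,P)$.

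The next lemma is due to Lion and Vergne. We include the proof to fix the signs. For versions over other fields, see \cite{P}.

\begin{lem}\label{LV}
$\mu(L_1,L_2,L_3)\equiv m(L_1,L_2)+m(L_2,L_3)+m(L_3,L_1)\pmod 4$.
\end{lem}

\begin{proof}
The right side does not depend on the orientations, is alternating, and satisfies the cocycle identity. Taking $L_4$ transverse to the other three, we reduce to the case where $L_2$ is transverse to $L_1$ and $L_3$. Then $L_3$ is the graph of a symmetric map $L_1\to L_2\cong L_1^*$, which we diagonalize. So we may assume that $L_1,L_2,L_3$ are the lines spanned by $x$, $y$, $x+ay$ in a plane with $x\cdot y=1$. The left side is then $-\sgn a$, and the right side is $1-1-\sgn a$.
\end{proof}

Let $\dim V=2g$. For $f\in\Sp(V)$, let $G_f=\{(x,fx)\}$ be its graph, and let $\Delta=G_1$. We orient these lagrangians by the symplectic orientation of $V$.

\begin{lem}\label{diag}
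Let $\la\subset V$ be an oriented lagrangian, and let $P=\la\oplus\la$.

{\rm (i)} In $\overline V\oplus V$ one has $m(G_f,P)-m(\Delta,P)=m(f\la,\la)$.

{\rm (ii)} In $V\oplus\overline V$ one has $m(P,\Delta)=-g^2$.
\end{lem}

\begin{proof}
(i) Put $P'=\la\oplus f^{-1}\la$. Applying $1\oplus f^{-1}$ gives $m(G_f,P)=m(\Delta,P')$. Since $(P'+P)\cap\Delta\subset P$, we have $\mu(P',P,\Delta)=0$. By Lemma~\ref{LV},
\[
m(\Delta,P')-m(\Delta,P)=m(P,P')=m(\la,f^{-1}\la)=m(f\la,\la).
\]

(ii) For $g=1$ and $\la=\BR x$, use the positive bases $((x,x),(0,x))$ of $P$ and $((x,x),(y,y))$ of $\Delta$. As $(0,x)\cdot(y,y)=-1$, we get $m=-1$. In general we have a sum of $g$ such examples, except that the basis of $P$ is reordered with sign $(-1)^{g(g-1)/2}$. Hence $m=-g+g(g-1)\equiv-g^2$.
\end{proof}

Turaev's form on $(f-1)V$ is $a\star_f b=x\cdot b$, where $(f-1)x=a$. It is nonsingular, and its restriction $\star_{f,\la}$ to $\la\cap(f-1)V$ is symmetric \cite[Section 6]{GM}. The integer of Gilmer and Masbaum is
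\[
n_\la(f)=\Sign(\star_{f,\la})-\dim (f-1)V-\sgn\det(\star_f)+1 .
\]
The following is the conjecture of \cite{G2}. The idea of comparing $G_f$, $\Delta$ and $\la\oplus\la$ is also used in Thomas's work on the Weil representation \cite{Th}.

\begin{thm}\label{conj}
For every $f\in\Sp(V)$ one has $n_\la(f)\equiv m(f\la,\la)\pmod 4$. Equivalently, $s(\la,f\la)=i^{-n_\la(f)}$.
\end{thm}

\begin{proof}
By Lemmas~\ref{diag}(i) and~\ref{LV}, computing in $\overline V\oplus V$,
\[
m(f\la,\la)=m(G_f,\Delta)-\mu(G_f,\Delta,P).
\]
Let $r=\dim(f-1)V$. Extend a basis of $\ker(f-1)$ to a basis of $V$ by vectors $z_1,\dots,z_r$, and put $a_i=(f-1)z_i$. Then
\[
(z_i,fz_i)\cdot(z_j,z_j)=a_i\cdot z_j=-\,a_j\star_f a_i .
\]
Therefore $m(G_f,\Delta)=r+1-(-1)^r\sgn\det(\star_f)\equiv-r+1-\sgn\det(\star_f)$.

An element of $(G_f+\Delta)\cap P$ has the form $(x,fx)+(y,y)$ with $x+y$ and $fx+y$ in $\la$. Send it to $a=(f-1)x$. This defines a surjection onto $\la\cap(f-1)V$. On two such elements, the form (\ref{maslov}) takes the value
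\[
(y,y)\cdot(x',fx')=y\cdot a'=-x\cdot a'=-\,a\star_f a'.
\]
So $\mu(G_f,\Delta,P)=-\Sign(\star_{f,\la})$, and the theorem follows.
\end{proof}

\section{Extended cobordisms and homology orientations}\label{sec3}

Fix $k\ge1$. Manifolds are smooth, compact and oriented. We write $\Omega(X)$ for the de Rham complex, and $\Omega(X,\partial X)$ for the forms which pull back to zero on $\partial X$. The symbols $H(X)$ and $H(X,\partial X)$ denote the cohomology in all degrees together.

Put $\sigma_j=(-1)^{k+j(j-1)/2}$. Then $\sigma_{j+1}=(-1)^j\sigma_j$, $\sigma_{4k-1-j}=-\sigma_j$ and $\sigma_{2k}=1$. Let $X$ have dimension $4k-1$, and let $\Si$ be closed of dimension $4k-2$. For a form $x$ of degree $j$, set
\[
\langle x,y\rangle=\sigma_j\int_X x\wedge y,\qquad x\cdot y=\sigma_{j+1}\int_\Si x\wedge y .
\]
Both pairings are skew-symmetric. For $\Si=\partial X$, Stokes' theorem reads
\begin{equation}\label{stokes}
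x\cdot y=\langle dx,y\rangle+\langle x,dy\rangle .
\end{equation}
By Poincar\'e duality $H(\Si)$ is symplectic, and in the middle degree its form is the usual intersection form. We denote its symplectic orientation by $o_\Si$. Let $\delta:H(\partial X)\to H(X,\partial X)$ be the connecting map. Again by duality,
\[
L_X=\operatorname{im}\bigl(H(X)\to H(\partial X)\bigr)=\ker\delta
\]
is a graded lagrangian, and $\langle\ ,\ \rangle$ induces a symplectic form on
\[
Q_X=H(X,\partial X)/\operatorname{im}\delta .
\]

An \emph{object} is a closed $(4k-2)$-manifold $\Si$ with a lagrangian $\la\subset H^{2k-1}(\Si)$. For each object we fix an orientation of the lagrangian
\[
\La=\la\oplus\bigoplus_{j<2k-1}H^j(\Si)\ \subset H(\Si),
\]
and we put $\beta=\dim\La$. Primes on $\La$ and $\beta$ refer to objects $\Si'$, $\Si''$. The category $\uC$ has as morphisms $\Si\to\Si'$ the cobordisms $M$ with $\partial M=\overline\Si\sqcup\Si'$, up to diffeomorphism relative to the boundary. The lagrangians play no part here, so $\uC$ is equivalent to the ordinary cobordism category.

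Given $M:\Si\to\Si'$ and $M':\Si'\to\Si''$, define lagrangians of $H(\Si')$ by
\begin{align*}
\La_M&=\{a\mid (u,a)\in L_M\text{ for some }u\in\La\},\\
\La_{M'}&=\{b\mid (b,u'')\in L_{M'}\text{ for some }u''\in\La''\},
\end{align*}
and put
\[
c(M',M)=-\mu(\La_M,\La',\La_{M'}).
\]
These lagrangians are graded, and the form (\ref{maslov}) pairs degree $j$ with degree $4k-2-j$. So only the middle degree contributes to $c$. For $k=1$, Poincar\'e duality thus identifies $c$ with the correction term in the gluing formula of \cite[Section 2]{GM}. It is a $2$-cocycle on $\uC$; the proof in \cite[Chapter IV]{T3} concerns lagrangian relations and applies to every $k$. The \emph{extended cobordism category} $\cC$ has morphisms $(M,w)$ with $w\in\BZ$, composed by
\[
(M',w')\circ(M,w)=(M'\circ M,\ w+w'+c(M',M)).
\]

To glue homology orientations we need a sign convention for exact sequences. Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes with finite-dimensional cohomology and connecting map $\delta$. Choose a basis of $H(C')\oplus H(C'')$ of the form
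\[
(\delta u_1,u_1,\dots,\delta u_r,u_r,h_1,\dots,h_s),
\]
where $u_i\in H(C'')$ and each $h_j$ lies in $H(C')$ or in $\ker\delta$. Images and lifts of the $h_j$ form a basis of $H(C)$. An orientation of $H(C')\oplus H(C'')$ induces one of $H(C)$, by the rule that these two bases have the same sign. In short, \emph{pairs $(\delta u,u)$ are deleted}. The rule does not depend on the choices. It has the usual associativity of determinants of cohomology (compare \cite{KM,T2}):

\begin{lem}\label{assoc}
Let $C$ have a finite filtration whose subquotients $C_1,\dots,C_r$ have finite-dimensional cohomology. Orient $\bigoplus H(C_i)$, and orient $H(C)$ by merging adjacent subquotients repeatedly. The result does not depend on the order of the mergers.
\end{lem}

\begin{proof}
Let $(F_i)$ be the filtration. Choose a basis of $dC$ adapted to both filtrations $(F_i\cap dC)$ and $(dF_i)$. Write each of its elements as $du$, with $u$ in the smallest possible $F_i$. Add cocycles $h$ to obtain a basis of $C$ adapted to $(F_i)$. The $h$'s, together with the pairs $(du,u)$ whose members lie in different subquotients, give a basis of $\bigoplus H(C_i)$. Each merger deletes some of these pairs, and in the end all of them are deleted. A pair can be moved past any vector without a sign, so the order does not matter.
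\end{proof}

A word in orientations of the $H(C_i)$, written in any order, denotes both the concatenated orientation of $\bigoplus H(C_i)$ and the induced orientation of $H(C)$. Exchanging adjacent letters of dimensions $a$ and $b$ costs a sign $(-1)^{ab}$.

\begin{de}\rm
A \emph{homology orientation} of $X$ is an orientation $o$ of the space $H(X,\partial X)\cong H_*(X;\BR)$.
\end{de}

A homology orientation orients $L_X$ as follows. Given a basis $(l_1,\dots,l_g)$ of $L_X$, choose $l_i^*\in H(\partial X)$ with $l_i^*\cdot l_j=\delta_{ij}$. Let $\mathbf q$ be a lift of a symplectic basis of $Q_X$. We give $(l_1,\dots,l_g)$ the sign, with respect to $o$, of the basis
\begin{equation}\label{orL}
(\mathbf q,\ \delta l_g^*,\dots,\delta l_1^*)
\end{equation}
of $H(X,\partial X)$. It follows that a diffeomorphism which fixes $\partial X$ pointwise preserves $o$. So every morphism of $\uC$ has two distinct homology orientations.

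Let $N=M'\circ M$. We compute the cohomology of $N$ with pairs of forms on $M$ and $M'$ which have the same pull-back to $\Si'$. By the five lemma this changes nothing. There is then an exact sequence
\[
0\to\Omega(M,\partial M)\oplus\Omega(M',\partial M')\to\Omega(N,\partial N)\to\Omega(\Si')\to0,
\]
and we define
\begin{equation}\label{comp}
o'\circ o=o\,o'\,o_{\Si'} .
\end{equation}
This composition is associative. Indeed, the letters $o_{\Si'}$ and $o_{\Si''}$ have even dimension, so by Lemma~\ref{assoc} both bracketings of a triple composite give $o\,o'\,o''\,o_{\Si'}\,o_{\Si''}$.

The cylinder $I\times\Si$ has exactly one homology orientation with $o\circ o=o$, and by associativity it acts as an identity. We give the mapping cylinder $C(f)$ of an orientation-preserving diffeomorphism $f$ this same orientation of $H(I\times\Si,\partial)$. Since (\ref{comp}) is natural under diffeomorphisms, $C(f')\circ C(f)=C(f'f)$ holds with these orientations.

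We obtain a category $\uCor$ with morphisms $(M,o)$. Adding weights as before gives a category $\Cor$ with morphisms $(M,o,w)$. For $k=1$ it contains the groups $\widetilde\Gamma(\Si)$.

\section{Definition of the subcategory $\cC^{++}$}\label{sec4}

Let $F:\cD\to\uC$ be a functor. We think of $\cD$ as a category of cobordisms with extra structure, and we add weights to its morphisms using the cocycle $c$. An \emph{index $N$ subcategory over $\cD$} is a subcategory of this weighted category in which the weights of each morphism of $\cD$ form exactly one residue class modulo $N$. It amounts to a function $\eta$ from the morphisms of $\cD$ to $\BZ/N$ such that
\begin{equation}\label{eta}
\eta(M'\circ M)=\eta(M)+\eta(M')+c(M',M).
\end{equation}

\begin{de}\label{defn}\rm
For a morphism $(M,o):\Si\to\Si'$ of $\uCor$, orient $L_M$ by $o$ and put
\[
n(M,o)=m(L_M,\La\oplus\La')+\tfrac12\dim Q_M+\beta'-\beta+2\beta\beta'-\beta'^{\,2}\ \in\BZ/4 .
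\]
\end{de}

Note that $n(M,-o)=n(M,o)+2$. For example, if $M$ is a closed $3$-manifold and $o$ is the symplectic orientation of $H(M)$, then $n(M,o)=b_0(M)+b_1(M)$.

\begin{thm}\label{main}
For all composable morphisms of $\uCor$, in every dimension $4k-1$,
\[
n(M'\circ M,\,o'\circ o)\equiv n(M,o)+n(M',o')+c(M',M)\pmod 4 .
\]
Hence
\[
\cC^{++}=\{(M,o,w)\mid w\equiv n(M,o)\pmod 4\}
\]
is an index four subcategory of $\Cor$.
\end{thm}

We prove this in Section~\ref{sec6}. First we check that it extends the theorem of Gilmer and Masbaum.

\begin{cor}\label{cyl}
For a diffeomorphism $f$ of $\Si$ one has $n(C(f))=m(f_*\La,\La)$, where $f_*=(f^{-1})^*$. If $\Si$ is a connected surface, then $n(C(f))\equiv n_\la(f)\pmod4$, so that $\cC^{++}\cap\widetilde\Gamma(\Si)=\widetilde\Gamma(\Si)^{++}$.
\end{cor}

\begin{proof}
Theorem~\ref{main} gives $n(C(1))=0$. For $M=C(f)$ we have $Q_M=0$, and $L_M$ is the graph of $f_*$. The orientations of these graphs all come from one orientation of $H(\Si)$, independent of $f$. So Lemma~\ref{diag}(i) gives $n(C(f))-n(C(1))=m(f_*\La,\La)$. On a connected surface, $f_*$ is the identity on $H^0\oplus H^2$. Hence $m(f_*\La,\La)=m(f_*\la,\la)$, and Theorem~\ref{conj} applies.
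\end{proof}

\section{The index two subcategory $\cC^+$}\label{sec5}

The parity of $n(M,o)$ does not depend on $o$. Each residue modulo four of that parity equals $n(M,o)$ for exactly one $o$. So Theorem~\ref{main} has the following consequence.

\begin{cor}\label{even}
The morphisms $(M,w)$ with $w\equiv n(M,o)\pmod 2$ form an index two subcategory $\cC^+$ of $\cC$. Forgetting $o$ is an isomorphism of categories $\cC^{++}\to\cC^+$. Reducing the weights of $\cC^+$ modulo four gives a category isomorphic to $\uCor$, with the addition of $2$ to the weight corresponding to the reversal of $o$.
\end{cor}

For $k=1$, the category $\cC^+$ is Gilmer's even category up to a normalization; see Remark~\ref{unique}. The next theorem says that any extra structure which refines it to index four contains a homology orientation.

\begin{thm}\label{nec}
Let $F:\cD\to\uC$ be any functor. The index four subcategories over $\cD$ which lie in the pull-back of $\cC^+$ correspond bijectively to the lifts of $F$ to a functor $\cD\to\uCor$.
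\end{thm}

\begin{proof}
A $\BZ/4$-valued function $\eta$ with the parity of $n$ amounts to a choice of homology orientation $o_M$ for every morphism $M$ of $\cD$, through $\eta(M)=n(M,o_M)$. By Theorem~\ref{main}, equation (\ref{eta}) holds if and only if $o_{M'\circ M}=o_{M'}\circ o_M$.
\end{proof}

It is known that there is no index four subcategory over all of $\uC$ when $k=1$ \cite{SP,L}. In fact, a single compressing disk is enough to obstruct it. Let $\uK\subset\uC$ be the category of connected $3$-dimensional cobordisms between nonempty connected surfaces. In the next two statements, $\cD$ is a subcategory of $\uK$ which contains all mapping cylinders, with all choices of lagrangians on their ends.

\begin{prop}\label{disk}
Suppose $\cD$ contains a cobordism $M$ such that some non-separating simple closed curve $\alpha$ on its source or target bounds an embedded disk in $M$. Then there is no index four subcategory over $\cD$.
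\end{prop}

\begin{proof}
We treat the target $\Si'$; the other case is symmetric. Suppose $\eta$ satisfies (\ref{eta}) modulo four. Choose the lagrangian $\la'$ so that $\La'=\La_M$. It contains the class dual to $\alpha$, and $c(C(f),M)=0$ for all $f$. Hence $\eta(C(f))=0$ whenever $C(f)\circ M=M$ in $\uC$.

This applies to the Dehn twist along $\alpha$. It also applies to the half twist $\theta$ of a one-holed torus containing $\alpha$. Indeed, $M$ is a boundary connected sum with a solid torus of meridian $\alpha$, and $\theta$ extends as the rotation of this solid torus through the angle $\pi$.

The difference $\eta(C(f))-m(f_*\la',\la')$ is a homomorphism from the mapping class group to $\BZ/4$. It vanishes on the twist along $\alpha$, which acts as the identity on $\la'$. The conjugates of this twist generate the group, so the homomorphism is zero. But $\theta$ maps $\la'$ to itself with determinant $-1$. So $\eta(C(\theta))=2$, a contradiction.
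\end{proof}

Call $\cD$ \emph{homologically defined} if, with each morphism $M$, it contains all morphisms $M_1$ of $\uK$ with the same source and target and with $L_{M_1}=L_M$.

\begin{cor}\label{range}
If $\cD$ is homologically defined, there is an index four subcategory over $\cD$ if and only if $L_M$ is the graph of an isomorphism for every $M$ in $\cD$.
\end{cor}

\begin{proof}
If each $L_M$ is the graph of an isomorphism $f_M$, then $\eta(M)=m(f_M\La,\La')$ satisfies (\ref{eta}) by Lemma~\ref{LV}.

Otherwise some $L_M$ meets $H^1(\Si)$ or $H^1(\Si')$ nontrivially, say the latter. The intersection is defined over $\BQ$, so it contains the class $a$ dual to a non-separating simple closed curve $\alpha$. Let $M_1$ be $M$, followed by the attachment of a $2$-handle along $\alpha$, followed by the reverse of that handle cobordism. In degree one, this composes $L_M$ with the relation $\{(x,y)\mid x,y\in a^\perp,\ x-y\in\BR a\}$. Since $(0,a)\in L_M$, we get $L_{M_1}=L_M$. Thus $M_1$ lies in $\cD$. As $\alpha$ bounds a disk in $M_1$, Proposition~\ref{disk} applies.
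\end{proof}

Let $\Gamma_g$ be the mapping class group of the closed surface of genus $g$. We shall use the following fact; see \cite[Section 10]{GM}.
\begin{equation}\label{meyer}
\text{For $g\ge4$, the class of $c$ maps $H_2(\Gamma_g;\BZ)$ isomorphically onto $4\BZ$.}
\end{equation}
We shall also use the product with $\CP^{2k-2}$. It is a functor from $3$-dimensional to $(4k-1)$-dimensional cobordisms. It identifies $H^1(\Si)$ with $H^{2k-1}(\Si\times\CP^{2k-2})$, compatibly with the intersection forms and the relations $L_M$. Therefore it preserves $c$.

\begin{thm}\label{indices}
In every dimension $4k-1$, the category $\Cor$ has an index $N$ subcategory if and only if $N$ divides $4$. The category $\cC$ has one if and only if $N$ divides $2$.
\end{thm}

\begin{proof}
Existence follows from Theorem~\ref{main} and Corollary~\ref{even}. Conversely, restrict (\ref{eta}) to the products of $\CP^{2k-2}$ with mapping cylinders of genus four. By (\ref{meyer}), $N$ divides $4$. An index four subcategory of $\cC$ would pull back to one over $\uK$, contrary to Proposition~\ref{disk}.
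\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec6}

The plan is to interpret $n(M,o)$ through cohomology with lagrangian boundary conditions. Gluing then becomes a change of boundary condition.

Let $U$ be a symplectic space with an arbitrary orientation. We put $\nu(U)=\frac12\dim U$ if the orientation is the symplectic one, and $\nu(U)=\frac12\dim U+2$ otherwise. This residue modulo four is additive under orthogonal sums.

A \emph{boundary condition} for a $(4k-1)$-manifold $X$ is a subcomplex $P\subset\Omega(\partial X)$ on which the pairing $x\cdot y$ vanishes, and whose cohomology maps isomorphically onto a lagrangian of $H(\partial X)$. We denote this lagrangian by $P$ as well. Every graded lagrangian gives a boundary condition, by a linear choice of closed forms representing its elements.

Let $\Omega(X;P)$ be the complex of forms whose pull-back to $\partial X$ lies in $P$. By (\ref{stokes}), the pairing $\langle\ ,\ \rangle$ descends to its cohomology $H(X;P)$. There is an exact sequence
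\[
0\to\Omega(X,\partial X)\to\Omega(X;P)\to P\to0 .
\]
So a homology orientation $o$ of $X$ and an orientation of the lagrangian $P$ give an orientation $oP$ of $H(X;P)$. Here and below we use the name of an oriented lagrangian for its orientation.

\begin{lem}\label{key}
The space $H(X;P)$ is symplectic. With the orientation $oP$, and with $L_X$ oriented by $o$, one has
\[
\nu(H(X;P))=m(L_X,P)+\dim L_X+\tfrac12\dim Q_X .
\]
\end{lem}

\begin{proof}
Write $L=L_X$, $g=\dim L$ and $t=\dim(L\cap P)$. Choose bases $(l_i)$ of $L$ and $(p_i)$ of $P$ such that $p_i=l_i$ for $i\le t$, and $p_i\cdot l_j=\delta_{ij}$ for $i>t$ and all $j$. Reversing $o$, or the orientation of $P$, changes both sides of the formula by $2$. So we may assume that both bases are positive. Then $m(P,L)=g-t$, that is, $m(L,P)=t-g$.

In (\ref{orL}) we may take $l_i^*=p_i$ for $i>t$. The word $oP$ is represented by
\[
(\mathbf q,\ \delta l_g^*,\dots,\delta l_1^*,\ p_1,\dots,p_g),
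\]
which has the same sign as $(\mathbf q,\ \delta l_1^*,p_1,\dots,\delta l_g^*,p_g)$. The pairs with $i>t$ are of the form $(\delta p_i,p_i)$ and are deleted. We are left with a positive basis
\[
(\mathbf q,\ a_1,b_1,\dots,a_t,b_t)
\]
of $H(X;P)$. Here $a_i$ is the image of $\delta l_i^*$, and $b_i$ restricts to $l_i$ on the boundary.

By (\ref{stokes}), the $a_i$ are orthogonal to one another and to $\mathbf q$, and $\langle a_i,b_j\rangle=l_i^*\cdot l_j=\delta_{ij}$. So we obtain a symplectic basis by adding suitable combinations of the $a_i$ to the other vectors. This does not change the orientation. Hence $H(X;P)$ is symplectic, $oP$ is its symplectic orientation, and $\nu=t+\frac12\dim Q_X$, as claimed.
\end{proof}

For $(M,o):\Si\to\Si'$, let $\nu(M,o)$ be the value of $\nu$ on $H(M;\La\oplus\La')$ with the orientation $\La\,o\,\La'$. We have $\dim L_M=\beta+\beta'$, and $\dim H(M,\partial M)$ has the same parity. So this orientation is $(-1)^{\beta(\beta+\beta')}\,o\,\La\La'$. By Lemma~\ref{key},
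\[
\nu(M,o)=m(L_M,\La\oplus\La')+\tfrac12\dim Q_M+\beta+\beta'+2\beta(\beta+\beta').
\]
Since $\beta+2\beta^2\equiv-\beta\pmod4$, this says that
\begin{equation}\label{nnu}
n(M,o)=\nu(M,o)-\beta'^{\,2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N=M'\circ M$. Let $X=M\sqcup M'$, with the homology orientation $oo'$. Then
\[
H(\partial X)=\overline{H(\Si)}\oplus H(\Si')\oplus\overline{H(\Si')}\oplus H(\Si''),
\qquad L_X=L_M\oplus L_{M'}.
\]
Consider the two boundary conditions
\[
P_0=\La\oplus\La'\oplus\La'\oplus\La'',\qquad P_1=\La\oplus\Delta\oplus\La'',
\]
where $\Delta$ is the diagonal copy of the whole complex $\Omega(\Si')$, with its cohomology oriented by $o_{\Si'}$. By construction,
\[
H(X;P_0)=H(M;\La\oplus\La')\oplus H(M';\La'\oplus\La''),\qquad
H(X;P_1)=H(N;\La\oplus\La''),
\]
as symplectic spaces.

We compare orientations by Lemma~\ref{assoc}. Let $\epsilon=(-1)^{\beta(\beta+\beta'')}$; this is the sign for moving $\La$ past $oo'$. The block $\La'\La'$ has even dimension, so
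\[
(\La\,o\,\La')(\La'\,o'\,\La'')=\epsilon\; oo'P_0,\qquad
\La\,(o\,o'\,o_{\Si'})\,\La''=\epsilon\; oo'P_1 .
\]
The same sign occurs in both equations. Lemmas~\ref{key} and~\ref{LV} therefore give
\begin{align}
\nu(N,o'\circ o)-\nu(M,o)-\nu(M',o')&=m(L_X,P_1)-m(L_X,P_0)\notag\\
&=\mu(P_1,P_0,L_X)+m(P_0,P_1).\label{diff}
\end{align}
By Lemma~\ref{diag}(ii), $m(P_0,P_1)=-\beta'^{\,2}$.

It remains to compute the Maslov index. The space $(P_1+P_0)\cap L_X$ consists of the quadruples $(u,a,b,u'')$ with
\[
u\in\La,\quad u''\in\La'',\quad (u,a)\in L_M,\quad (b,u'')\in L_{M'},\quad a-b\in\La'.
\]
Sending such a quadruple to $a-b$ defines a surjection onto $(\La_M+\La_{M'})\cap\La'$. The quadruple is the sum of $(u,b,b,u'')\in P_1$ and $(0,a-b,0,0)\in P_0$. So its product (\ref{maslov}) with a second quadruple $(\tilde u,\tilde a,\tilde b,\tilde u'')$ is
\[
(a-b)\cdot\tilde b=(a-b)\cdot\tilde a=(-b)\cdot\tilde a .
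\]
The first equality holds because $\La'$ is isotropic, and the second because $\La_M$ is. The last expression is the product of $a-b$ and $\tilde a-\tilde b$ for the triple $(\La_M,\La_{M'},\La')$. Hence
\[
\mu(P_1,P_0,L_X)=\mu(\La_M,\La_{M'},\La')=c(M',M).
\]
Now subtract $\beta''^{\,2}$ from both sides of (\ref{diff}) and use (\ref{nnu}). This gives the formula of the theorem.
\end{proof}

\section{Universal central extension}\label{sec7}

Let $\cD$ be an essentially small category and $A$ an abelian group. A \emph{central extension} of $\cD$ by $A$ is a category $\cE$ with the same objects, with free actions of $A$ on its morphism sets which commute with composition, and with quotient $\cD$. As for groups, such extensions are classified by $H^2(B\cD;A)$, where $B\cD$ is the classifying space. No monoidal structure is involved. Homology in this section has integer coefficients.

Suppose $B\cD$ is connected. We call a central extension $\cU$ by $\BZ$ \emph{universal} if $H_1(B\cD)=0$ and the class of $\cU$ gives an isomorphism $H_2(B\cD)\to\BZ$. By the universal coefficient theorem, every central extension of $\cD$ by any $A$ is then the push-out of $\cU$ along a unique homomorphism $\BZ\to A$.

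The nerve of $\cU$ is a principal bundle over that of $\cD$, with group $B\BZ\simeq S^1$. Its Gysin sequence
\[
H_1(B\cD)\to H_2(B\cU)\to H_2(B\cD)\to\BZ\to H_1(B\cU)\to H_1(B\cD)\to0
\]
shows that
\begin{equation}\label{crit}
\cU\text{ is universal if and only if } H_1(B\cU)=H_2(B\cU)=0 .
\end{equation}

\begin{thm}\label{univ}
Let $k=1$. Then $\cC^{++}\to\uCor$ and $\cC^+\to\uC$ are universal central extensions. So are their restrictions to connected cobordisms between nonempty connected surfaces.
\end{thm}

In higher dimensions the bordism groups contribute to $\pi_0$ and $\pi_1$ of $B\uC$, and the corresponding statement is the following.

\begin{thm}\label{pi2}
For every $k$, the class of $c$ maps $\pi_2(B\uC,\emptyset)$ isomorphically onto $2\BZ$.
\end{thm}

Both theorems rest on upper bounds, which we prove first.

\begin{lem}\label{cyclic}
The group $\pi_2(B\uC,\emptyset)$ is cyclic. If $k=1$, then $B\uC$ is connected and simply connected.
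\end{lem}

\begin{proof}
Let $\Cob$ be the topological category of oriented $(4k-1)$-dimensional cobordisms, and write $T_j=MTSO(j)$. By \cite{GMTW}, the Pontryagin--Thom construction gives a weak equivalence $B\Cob\simeq\Omega^{\infty-1}T_{4k-1}$. Moreover, there are cofibre sequences $T_j\to\Sigma^\infty BSO(j)_+\to T_{j-1}$, and $\pi_{-1}T_j$ is the oriented bordism group $\Omega^{SO}_{j-1}$.

We may give $\Cob$ a discrete set of objects without changing the homotopy type of $B\Cob$. Passing to components of morphism spaces then gives a category equivalent to $\uC$. The map of nerves is bijective in degree zero and $1$-connected in positive degrees. Hence $B\Cob\to B\uC$ is $2$-connected. (See \cite{ERW} for both of these standard facts.)

The cofibre sequence for $j=4k$ gives an exact sequence
\[
\pi_1T_{4k}\to\BZ/2\to\pi_1T_{4k-1}\to\pi_0T_{4k}\xrightarrow{\ \chi\ }\BZ\to\pi_0T_{4k-1}\to\Omega^{SO}_{4k-1}\to0,
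\]
where $\chi$ is the Euler characteristic. The manifolds $S^{4k}$ and $\CP^{2k}$ show that $\chi$ is onto. Multiplication by the Hopf element then shows that the first map is onto. Thus $\pi_0T_{4k-1}=\Omega^{SO}_{4k-1}$ and $\pi_1T_{4k-1}=\ker\chi$. As $\Omega_2^{SO}=\Omega^{SO}_3=0$, this proves the second assertion.

By the sequence for $j=4k+1$, the kernel of $\pi_0T_{4k}\to\Omega^{SO}_{4k}$ is generated by the sphere, which has $\chi=2$. So $\pi_2(B\Cob)=\ker\chi$ embeds in $\Omega^{SO}_{4k}$.

A diffeomorphism of a closed $(4k-1)$-manifold gives a loop in the space of morphisms $\emptyset\to\emptyset$, and hence an element of $\pi_2(B\Cob)$. Its image in $\Omega^{SO}_{4k}$ is, up to sign, the class of the mapping torus. Its image in $\pi_2(B\uC)$ is zero, because the morphism sets of $\uC$ are discrete. By a theorem of Neumann \cite{N}, every oriented bordism class of signature zero contains a mapping torus. So the surjection $\pi_2(B\Cob)\to\pi_2(B\uC)$ factors through the signature, whose image is cyclic.
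\end{proof}

For the connected case we use three known facts. Let $g\ge4$, and let $\Gamma_{g,1}$ be the mapping class group of the genus $g$ surface with one boundary component.
\begin{itemize}
\item[(a)] The groups $\Gamma_g$ and $\Gamma_{g,1}$ are perfect, and the natural maps $\Gamma_{g,1}\to\Gamma_g$ and $\Gamma_{g,1}\to\Gamma_{g+1}$ induce isomorphisms on $H_2$ \cite{FM,KS}.
\item[(b)] The handlebody subgroup of $\Gamma_g$ has abelianization $\BZ/2$ \cite{Wj,IS}. Hence any element acting with determinant $-1$ on the first homology of the handlebody generates the abelianization.
\item[(c)] A connected $3$-dimensional cobordism has a Heegaard splitting separating source from target, and any two such splittings have isotopic stabilizations. This is the Reidemeister--Singer theorem; see \cite{Sc}.
\end{itemize}

\begin{lem}\label{heeg}
The space $B\uK$ is connected and $H_1(B\uK)=0$. The image $Z$ of $H_2(\Gamma_g)$ in $H_2(B\uK)$ is the same for all $g\ge4$, and has index at most two.
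\end{lem}

\begin{proof}
We use one model surface $\Si_g$ of each genus, with $\Si_{g+1}$ the connected sum of $\Si_g$ and a torus at a chosen disk. Let $u_g:\Si_g\to\Si_{g+1}$ attach a $1$-handle in this disk. Let $v_g:\Si_{g+1}\to\Si_g$ attach a cancelling $2$-handle in the new torus, so that $v_gu_g=1$. We identify mapping classes with their cylinders. If $f$ fixes the disk, and $f^+$ is its extension to $\Si_{g+1}$ by the identity, then
\begin{equation}\label{nat}
f^+u_g=u_gf .
\end{equation}
Put $U_a^g=u_{g-1}\cdots u_a$ and $V_g^b=v_b\cdots v_{g-1}$. By (c), every morphism $\Si_a\to\Si_b$ can be written $V_g^b\,f\,U_a^g$ with $f\in\Gamma_g$ and $g\ge4$. Two such expressions for the same morphism are related by the following moves and their inverses:
\begin{enumerate}
\item replace $g$ and $f$ by $g+1$ and $f^+$;
\item replace $f$ by $\psi f\phi$, where $\phi U_a^g=U_a^g$ and $V_g^b\psi=V_g^b$.
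\end{enumerate}

The $u_g$ show that $B\uK$ is connected. A functor from $\uK$ to an abelian group can be changed by a coboundary so that it vanishes on all $u_g$. It then vanishes on the $v_g$, and by (a) on the $\Gamma_g$ with $g\ge4$. So it is zero, and $H_1(B\uK)=0$. By (\ref{nat}), $u_g$ is a natural transformation between two functors $\Gamma_{g,1}\to\uK$. Together with (a), this shows that $Z$ is independent of $g\geq 4$.

Now let $\cE$ be a central extension of $\uK$ by $A=\BQ/\BZ$ whose class vanishes on $Z$. It splits uniquely over each $\Gamma_g$ with $g\ge4$, and we use the same letter for a mapping class and its lift. Choose lifts $\tilde u_g,\tilde v_g$ with $\tilde v_g\tilde u_g=1$, and let $\tilde U_a^g,\tilde V_g^b$ be their products. For $g\ge4$, the discrepancy between $f^+\tilde u_g$ and $\tilde u_gf$ is a homomorphism $\Gamma_{g,1}\to A$. By (a) it is zero:
\begin{equation}\label{nat2}
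f^+\tilde u_g=\tilde u_gf .
\end{equation}

The stabilizers of $U_0^g$ and of $V_g^0$ in $\Gamma_g$ are handlebody groups. They act on $\tilde U_0^g$ and $\tilde V_g^0$ through homomorphisms $\xi_g$ and $\xi_g'$ to $A$. Let $\theta_4$ be the half twist of the last torus summand of $\Si_4$, and let $\theta_{g+1}=\theta_g^+$. Then $\theta_g$ lies in both stabilizers, and by (b) it generates both abelianizations. Evaluating $\tilde V_g^0\theta_g\tilde U_0^g$ in two ways gives $\xi_g(\theta_g)=\xi'_g(\theta_g)$. By (\ref{nat2}), this element $\tau\in A$ does not depend on $g$. It satisfies $2\tau=0$, and it depends additively on the class of $\cE$.

We claim that $\cE$ splits if $\tau=0$. The claim implies that $\Hom(H_2(B\uK)/Z,\BQ/\BZ)$ has at most two elements, which proves the lemma.

So assume $\tau=0$. Then all $\xi_g$ and $\xi'_g$ vanish. Define
\[
s(V_g^b\,f\,U_a^g)=\tilde V_g^b\,f\,\tilde U_a^g .
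\]
This is invariant under move (1), by (\ref{nat2}). If $\phi U_a^g=U_a^g$, then $\phi\tilde U_a^g$ and $\tilde U_a^g$ differ by an element of $A$. Precomposing with $\tilde U_0^a$ shows that this element is $\xi_g(\phi)=0$. The same argument applies to $\psi$. So $s$ is invariant under move (2), and is well defined. Clearly $s(1)=1$.

For every morphism $M$ with the appropriate source, we have $s(Mu_a)=s(M)\tilde u_a$ by definition. For $f\in\Gamma_a$ with $a\ge4$, we have $s(Mf)=s(M)f$ by (\ref{nat2}). Finally,
\[
s(Mv_a)\,\tilde u_a=s(Mv_au_a)=s(M)=s(M)\,\tilde v_a\,\tilde u_a .
\]
Both $s(Mv_a)$ and $s(M)\tilde v_a$ lift $Mv_a$, and $A$ acts freely, so they are equal. These three kinds of morphisms generate $\uK$. Hence $s$ is a functor, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{univ} and~\ref{pi2}]
Let $k=1$, and let $\cD$ be $\uC$ or $\uK$. In both cases $H_1(B\cD)=0$. The image of $c:H_2(B\cD)\to\BZ$ contains $4$ by (\ref{meyer}), and lies in $2\BZ$ by Corollary~\ref{even}. It does not lie in $4\BZ$. For otherwise $c$ would be a coboundary modulo four, contrary to Proposition~\ref{disk}. So the image is $2\BZ$.

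The map is also injective. For $\uC$, this is because $H_2=\pi_2$ is cyclic by Lemma~\ref{cyclic}. For $\uK$, it is because the subgroup $Z$ has index at most two and maps isomorphically onto $4\BZ$.

Twice the class of the extension $\cC^+$ is the class of $c$. So $\cC^+$ is universal over $\cD$. The category $\cC^{++}$ is isomorphic to $\cC^+$, and likewise for their connected parts. By (\ref{crit}), the extension $\cC^{++}\to\uCor$ and its connected part are universal too.

For general $k$, the group $\pi_2(B\uC,\emptyset)$ is cyclic, and $c$ takes even values on it. The product with $\CP^{2k-2}$ and the case $k=1$ show that $c$ takes the value $2$. This proves Theorem~\ref{pi2}.
\end{proof}

\begin{rem}\label{unique}\rm
Let $k=1$. Two solutions of (\ref{eta}) over $\uC$, $\uCor$ or their connected parts differ by a functor to $\BZ/N$. This functor is a coboundary, since $H_1=0$. So the subcategories of a given index are unique, up to shifting the weight of each $M:\Si\to\Si'$ by $e(\Si')-e(\Si)$ for some function $e$ on objects. Such a shift does not affect endomorphisms. In this sense $\cC^+$ is the even category of \cite{G1}, and $\cC^{++}$ is the only index four subcategory of $\Cor$.
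\end{rem}

\section{Applications to TQFT}\label{sec8}

In this section $k=1$, and $\cD$ is $\uC$ or $\uK$. By a projective TQFT over a commutative ring $R$ we mean an $R^\times$-equivariant functor from a central extension of $\cD$ by $R^\times$ to $R$-modules. By Theorem~\ref{univ}, every projective TQFT gives a functor on the part of $\cC^+$ over $\cD$. Raising a weight by two acts there as a unit $\zeta\in R^\times$, which determines the extension. The next corollary says how much of this anomaly the mapping class groups detect.

\begin{cor}\label{anom}
Let $A$ be an abelian group and $g\ge4$. Then $H^2(B\cD;A)$ and $H^2(\Gamma_g;A)$ are both isomorphic to $A$, and the restriction map is multiplication by two. The central extensions of $\cD$ which split over $\Gamma_g$ are exactly the push-outs of the homology orientation extension along homomorphisms $\BZ/2\to A$.
\end{cor}

\begin{proof}
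The class of $c$ identifies the map $H_2(\Gamma_g)\to H_2(B\cD)$ with the inclusion $4\BZ\subset2\BZ$. This gives the first statement. The kernel of the restriction map consists of the homomorphisms $2\BZ\to A$ which factor through $2\BZ/4\BZ$. By Corollary~\ref{even}, the extension by $2\BZ/4\BZ$ is the one given by homology orientations.
\end{proof}

Thus, over a field, the only nontrivial anomaly which the mapping class groups cannot detect is $\zeta=-1$, and homology orientations always remove it.

Integral TQFT gives an example. Let $p\ge5$ be a prime, let $q$ be a primitive $p$-th root of unity, and let $h=1-q$. Even connected cobordisms preserve the $\BZ[q]$-lattices $\mathcal S_p^+(\Si)$ of the $SO(3)$-theory \cite{G1,GM0}. Raising a weight by two acts by a unit congruent to $(-1)^{(p+1)/2}$ modulo $h$. Gilmer and Masbaum used this to obtain representations of the ordinary mapping class group on $\mathcal S_p^+(\Si)/h\,\mathcal S_p^+(\Si)$ \cite[Corollary 12.4]{GM}. The index four subgroup is needed there when $p\equiv1\pmod4$. In that case their result extends to cobordisms as follows.

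\begin{cor}
Let $p\equiv1\pmod4$. The $\mathbb F_p$-vector spaces $\mathcal S_p^+(\Si)/h\,\mathcal S_p^+(\Si)$ form a functor on connected homology oriented cobordisms between connected surfaces, without weights. Reversing the homology orientation changes the sign of the associated map. On mapping cylinders this functor gives the representations of Gilmer and Masbaum.
\end{cor}

\begin{proof}
By Remark~\ref{unique}, the lattices form a functor on the connected part of $\cC^+$. Modulo $h$, raising a weight by two acts as $-1$. So the reduced functor depends only on the weights modulo four. Now apply Corollaries~\ref{even} and~\ref{cyl}.
\end{proof}

\end{document}
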